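\documentclass[12pt]{amsart}

\usepackage{amssymb}
\usepackage{hyperref}

\newcommand{\F}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cX}{\mathcal{X}}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}

\begin{document}

\title[A maximal function field of genus 17 and a twisted cubic]{A maximal function field of genus 17 over $\F_{11^2}$ and a twisted cubic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Hermitian function field, maximal function field, twisted cubic}
\subjclass[2020]{Primary 11G20, 14H05}

\begin{abstract}
Beelen, Montanucci and Niemann found a maximal function field of genus $17$ over $\F_{11^2}$ that does not embed in the Hermitian function field. We give a short, computer-free proof of their theorem, using a model of degree $12$ in $\PP^3$. Maximality holds because this model lies on a Hermitian surface. An embedding is impossible because the squares of its coordinates lie on a twisted cubic. The same model gives the order of the automorphism group.
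\end{abstract}

\maketitle

\section{Introduction}

A function field of genus $g$ with full constant field $\F_{q^2}$ has at most $q^2+1+2gq$ rational places, by the Hasse--Weil bound, and it is called maximal when equality holds. The standard example is the Hermitian function field $H_q$, the function field of the Fermat curve of degree $q+1$ over $\F_{q^2}$.

Serre observed that maximality passes to subfields \cite[Proposition 6]{Lachaud}. Giulietti and Korchm\'aros \cite{GK} gave the first maximal function fields that do not embed in $H_q$; in their examples $q$ is a cube. For prime $q$, an example of genus $g\ge2$ can have at most $84(g-1)$ automorphisms \cite{BMT}, and the first one was found only recently. Beelen, Montanucci and Niemann \cite{BMN} exhibited a function field $G$ of genus $17$ that is maximal over $\F_{11^2}$ and is not isomorphic to any subfield of $H_{11}$. The purpose of this note is to give a simpler proof of this result (Theorems \ref{thm:max} and \ref{thm:sub}).

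In \cite{BMN}, maximality is proved by counting rational places, partly by computer. An embedding in $H_{11}$ is shown to have index three. The Galois case is then excluded by the classification in \cite{CKT}, and the other case by analysing the ramification in the Galois closure and applying Ihara's bound. The second case also follows from a later theorem of Ma and Wang \cite[Theorem B]{MW2}, by which separable coverings of degree at most $q/3$ from the Hermitian curve to a curve of genus at least two are Galois. Our proof needs no enumeration of places, no classification and no case distinction. It rests on one observation: the curve of $G$ is the inverse image of a twisted cubic under the map $\PP^3\to\PP^3$ that squares the coordinates, and it lies on a Hermitian surface.

We combine this observation with two known ideas, and include their proofs. The first is the criterion of Korchm\'aros and Torres \cite{KT}, also used in \cite{GK}, that a curve of degree $q+1$ on a Hermitian variety is maximal. The second is due to Ma and Wang \cite[Lemmas 3.1 and 3.2]{MW1}, who applied it to other curves. A covering of degree $d$ by the Hermitian curve is given by ternary forms of degree $d$; relations of degree less than $q+1$ then hold on the whole plane, and this can contradict L\"uroth's theorem. For $G$ the relations have degree $4d$, which equals $q+1$ in the critical case $d=3$, so that argument does not apply as it stands. A linear syzygy of the twisted cubic supplies the missing step.

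In Section \ref{sec:max} we construct the model and prove maximality. In Section \ref{sec:sub} we rule out an embedding in $H_{11}$, which completes the proof of the main result. Section \ref{sec:aut} is a supplement, in which we recover the order of the automorphism group without the Magma computation of \cite{BMN}.

\section{Proof of maximality}\label{sec:max}

Put $k=\F_{11^2}$ and let $K$ be an algebraic closure of $k$. Curves are smooth, projective and absolutely irreducible. Their points and divisors are taken over $K$, and $\Phi$ denotes the Frobenius morphism relative to $k$. A \emph{hyperplane section} of a morphism from a curve to $\PP^n$ is the pullback of a hyperplane not containing the image.

Fix $\alpha\in k$ with $\alpha^2=-1$, and write
\[
 f(X)=(X+1)(X^2+X+1)=1+2X+2X^2+X^3.
\]
The function field of \cite{BMN} is $G=k(x,y,z)$, where
\[
 (y^2-1)^2=1-x^{12},\qquad z^2=(1+\alpha)f(x)f(\alpha x).
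\]
Put $f_j=f(\alpha^jx)$ for $0\le j\le3$. Then $f_0f_2=1-x^6$ and $f_1f_3=1+x^6$, so the $f_j$ are squarefree and pairwise coprime. As noted in \cite{BMN}, the first equation gives $(y\pm x^6/y)^2=2(1\pm x^6)$. Hence the functions
\[
 v_0=f_0,\qquad v_1=z,\qquad v_2=y-x^6/y,\qquad v_3=f_0\cdot(y+x^6/y)/z
\]
satisfy
\begin{equation}\label{eq:squares}
 v_j^2=c_jf_0f_j,\qquad (c_0,c_1,c_2,c_3)=(1,\ 1+\alpha,\ 2,\ 1-\alpha).
\end{equation}
Moreover $G=k(x,v_1,v_2,v_3)$, since $2y=v_2+v_1v_3/v_0$.

\begin{lemma}\label{lem:genus}
The field $G$ is the function field of a curve $\cX$ of genus $17$ over $k$. The $v_j$ are linearly independent over $K$, and the hyperplane sections of $v=(v_0:v_1:v_2:v_3)\colon\cX\to\PP^3$ have degree $12$.
\end{lemma}

\begin{proof}
The sextics $f_0f_1$, $f_0f_2$, $f_0f_3$ are multiplicatively independent modulo squares in $K(x)$. By Kummer theory, $KG/K(x)$ is Galois with group $(\mathbb{Z}/2\mathbb{Z})^3$, and the $v_j$ are part of a basis. Since $[G:k(x)]\le8$, the full constant field of $G$ is $k$. The branch points are the twelve zeros of $1-x^{12}$, each with ramification index two. Thus $2g-2=-2\cdot8+12\cdot4=32$.

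Squaring the coordinates of $v$ doubles the degree of the hyperplane sections. By \eqref{eq:squares} it gives the map $(c_0f_0:\dots:c_3f_3)$, for which this degree is $3\cdot 8=24$.
\end{proof}

\begin{lemma}\label{lem:surface}
We have $v_0^{12}+4v_1^{12}+6v_2^{12}+4v_3^{12}=0$.
\end{lemma}

\begin{proof}
The sixth powers of $c_0,\dots,c_3$ are $1,3\alpha,-2,-3\alpha$. So by \eqref{eq:squares} the left-hand side equals $f_0^6\sum_{j=0}^3\alpha^jf(\alpha^jx)^6$. Only the terms of $f^6$ of degree $3$, $7$, $11$ and $15$ contribute to this sum. The coefficients of $f^3$ are
\[
 1,\ 6,\ 18,\ 35,\ 48,\ 48,\ 35,\ 18,\ 6,\ 1.
\]
Hence the relevant coefficients of $f^6$ are
\begin{align*}
 2(35+6\cdot18)&=11\cdot26 &&\text{in degrees $3$ and $15$,}\\
 2(18+6\cdot35+18\cdot48+35\cdot48)&=11\cdot504 &&\text{in degrees $7$ and $11$,}
\end{align*}
and they vanish in $k$.
\end{proof}

The next lemma is the argument of \cite{KT}. We will apply it both to $\cX$ and to the Hermitian curve.

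\begin{lemma}\label{lem:tangent}
Let $\cC$ be a curve over $k$, and let $w_0,\dots,w_n\in k(\cC)$ be linearly independent over $K$. Suppose that the hyperplane sections of $(w_0:\dots:w_n)$ have degree $12$, and that $\sum a_jw_j^{12}=0$ with all $a_j\in\F_{11}^*$. Then $11P+\Phi(P)$ is a hyperplane section for every point $P\notin\cC(k)$.
\end{lemma}

\begin{proof}
After dividing by one of the $w_j$, we may assume that they are regular and not all zero at $P$, and hence also at $\Phi(P)$. Put $b_j=w_j(P)$. The nonzero function
\[
 h=\sum a_jb_j^{11}w_j=\sum a_j(b_j-w_j)^{11}w_j
\]
vanishes to order at least $11$ at $P$. It also vanishes at $\Phi(P)\ne P$, where its value is $\sum a_jb_j^{11+121}=(\sum a_jb_j^{12})^{11}=0$. The hyperplane section defined by $h$ has degree $12$, so it equals $11P+\Phi(P)$.
\end{proof}

Fix a hyperplane section $E$ of $v$. The three lemmas give
\begin{equation}\label{eq:E}
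 11P+\Phi(P)\sim E\qquad\text{for all }P\in\cX(K)\setminus\cX(k).
\end{equation}

\begin{theorem}\label{thm:max}
The field $G$ is a maximal function field of genus $17$ over $\F_{11^2}$.
\end{theorem}

\begin{proof}
By weak approximation, every divisor class of degree zero has a representative whose support avoids the finite set $\cX(k)$. So \eqref{eq:E} shows that $\Phi$ acts on the Jacobian of $\cX$ as multiplication by $-11$. All $34$ Frobenius eigenvalues are therefore $-11$, and $G$ has $11^2+1+34\cdot11=496$ rational places.
\end{proof}

\section{No embedding in the Hermitian function field}\label{sec:sub}

Let $\cH\subset\PP^2$ be the curve defined by $F=T_0^{12}+T_1^{12}+T_2^{12}$. It has genus $55$ and function field $H_{11}$. Let $L$ be the divisor cut out on $\cH$ by a line. We use the classical fact that on a smooth plane curve the forms of degree $d$ cut out the complete linear system $|dL|$. This holds because $H^1(\PP^2,\mathcal{O}(m))=0$ for all $m$ \cite[Theorem III.5.1]{Har}.

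\begin{theorem}\label{thm:sub}
No subfield of $H_{11}$ is isomorphic to $G$.
\end{theorem}

\begin{proof}
Suppose that $G$ embeds in $H_{11}$. Because $F$ has coefficients in $\F_{11}$, we may assume that the embedding is $k$-linear and separable. Indeed, the nontrivial automorphism of $k$ extends to $H_{11}$, and the separable closure of $G$ in $H_{11}$ is the field of $11^r$-th powers for some $r\ge0$ \cite[Proposition 3.10.2]{Sti}, which is $k$-isomorphic to $H_{11}$. We thus have a separable morphism $\pi\colon\cH\to\cX$ over $k$. Its degree $d$ satisfies $32d\le108$ by the Riemann--Hurwitz formula, so $d\le3$.

Choose a point $P\notin\cX(k)$ and write $\pi^*P=Q_1+\dots+Q_d$. As $\pi$ is defined over $k$, no $Q_i$ is $k$-rational, and $\pi^*(\Phi(P))=\sum\Phi(Q_i)$. By \eqref{eq:E} and Lemma \ref{lem:tangent} applied to $\cH$,
\[
 \pi^*E\sim\sum_{i=1}^d\bigl(11Q_i+\Phi(Q_i)\bigr)\sim dL.
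\]
Hence $v\circ\pi=(V_0:V_1:V_2:V_3)$ for some forms $V_j\in K[T_0,T_1,T_2]$ of degree $d$. Define forms $W_0,\dots,W_3$ of degree $2d$ by solving the Vandermonde system
\begin{equation}\label{eq:W}
 V_j^2/c_j=W_0+2\alpha^jW_1+2\alpha^{2j}W_2+\alpha^{3j}W_3\qquad(0\le j\le3).
\end{equation}
On $\cH$, the vector of left-hand sides is proportional to $(f(\alpha^jx))_j$, by \eqref{eq:squares}. Therefore
\[
 (W_0:W_1:W_2:W_3)=(1:x:x^2:x^3)\quad\text{on }\cH.
\]
The three equations of the twisted cubic now give forms of degree $4d\le12$ that vanish on $\cH$. So there are \emph{constants} $a,b,c\in K$ with
\[
 W_0W_2-W_1^2=aF,\qquad W_0W_3-W_1W_2=bF,\qquad W_1W_3-W_2^2=cF.
\]
Multiply these equations by $W_2$, $-W_1$ and $W_0$ respectively, and add. The left-hand sides cancel, so $aW_2-bW_1+cW_0=0$. On $\cH$ this reads $ax^2-bx+c=0$. Since $x$ is nonconstant, $a=b=c=0$.

The equations of the twisted cubic therefore hold on the whole plane. With $\xi=W_1/W_0$ they give $W_i=\xi^iW_0$, and \eqref{eq:W} becomes $V_j^2=c_jW_0f(\alpha^j\xi)$. Thus the rational functions $\xi$ and $\eta=V_0V_2/W_0$ on $\PP^2$ satisfy
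\[
 \eta^2=2f(\xi)f(-\xi)=2(1-\xi^6).
\]
Here $\xi$ is nonconstant, because it restricts to $x$ on $\cH$. Restricting $\xi$ and $\eta$ to a general line, we obtain a subfield of genus two in a rational function field. This contradicts L\"uroth's theorem.
\end{proof}

\section{The automorphism group}\label{sec:aut}

Let $A$ be the automorphism group of $\cX$ over $K$, and let $N\cong(\mathbb{Z}/2\mathbb{Z})^3$ be the Galois group of $KG/K(x)$. The equality $|A|=192$ is proved in \cite{BMN}. Like that proof, ours uses the fact that all automorphisms of a $k$-maximal curve of genus at least two are defined over $k$ \cite[Theorem 3.10]{GSY}.

\begin{lemma}\label{lem:pencil}
The group $A$ preserves the subfield $K(x)$.
\end{lemma}

\begin{proof}
Let $D$ be the pole divisor of $x$. The differential $dx/(y^2-1)$ has divisor $4D$, and $2E\sim3D$ by \eqref{eq:squares}. The group $A$ preserves the canonical class. It commutes with $\Phi$, so by \eqref{eq:E} it also preserves the class of $E$. Hence it preserves the class of $D\sim4D-2E$.

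It remains to see that the Riemann--Roch space of $D$ is spanned by $1$ and $x$. This space is spanned by common eigenvectors of $N$. Each has the form $r\sqrt{h}$, where $r\in K(x)$ and $h$ is $1$, $f_if_j$ with $i\neq j$, or $f_0f_1f_2f_3$. Its square $r^2h$ is a polynomial of degree at most two. Since $h$ is squarefree, $r$ is a polynomial, and so $h=1$ and $\deg r\le1$.
\end{proof}

\begin{theorem}
The subgroup $N$ is normal in $A$, and $A/N\cong S_4$. In particular, $|A|=192$.
\end{theorem}

\begin{proof}
Let $B_j$ be the set of roots of $f_j$. By Lemma \ref{lem:pencil}, $N$ is normal and $A/N$ is the group of M\"obius transformations that lift to $\cX$. By Kummer theory, these are the ones that permute the six branch sets $B_i\cup B_j$, or equivalently the four triples $B_j$. We obtain a homomorphism $A/N\to S_4$.

A nontrivial element of the kernel acts faithfully on each triple, so it has order two or three. Order two would give four fixed points, which is impossible. In the case of order three, each $B_j$ is an orbit. In suitable homogeneous coordinates $S,T$, all four cubics $f_j$ then lie in the span of $S^3$ and $T^3$. But they are linearly independent, by Vandermonde. So the homomorphism is injective.

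The map $x\mapsto x/\alpha$ induces the cycle $(0\,1\,2\,3)$. The map
\[
 x\mapsto\frac{x+7+7\alpha}{(7+4\alpha)x+1},
\]
taken from \cite{BMN}, sends each entry of the following table to the entry below it, and the last row to the first:
\[
\begin{array}{c|ccc}
 B_0&-1&5-3\alpha&5+3\alpha\\
 B_1&3-5\alpha&\alpha&-3-5\alpha\\
 B_3&-\alpha&-3+5\alpha&3+5\alpha\\
 B_2&-5+3\alpha&1&-5-3\alpha
\end{array}
\]
It therefore induces $(0\,1\,3\,2)$. These two cycles generate $S_4$.
\end{proof}

\section{Acknowledgments and AI tool disclosure}

The function field $G$ and the theorems reproved here are due to Beelen, Montanucci and Niemann. This note was written by an AI model. No computer algebra was used.

\end{document}
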